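\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\pp}[5]{$#1$-$#2$-$#3$-$#4$-$#5$}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\par\vspace{2ex}}
\newenvironment{proof2}{\noindent{\it Proof. }}{\hfill$\Diamond$\par\vspace{2ex}}

\begin{document}
\title{On linear $\chi$-binding functions for graphs with no induced five-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is ($P_5$,\,$H$)-free if neither the five-vertex path $P_5$ nor the graph $H$ occurs in it as an induced subgraph. For a number of graphs $H$, the chromatic number $\chi$ of such graphs is known to be bounded by a linear function of the clique number $\omega$. In this paper, we determine all graphs $H$ with this property: the class of ($P_5$,\,$H$)-free graphs has a linear $\chi$-binding function if and only if the complement of $H$ is a $P_5$-free forest. For every other $H$, there is an $\epsilon>0$ such that the class contains graphs with $\chi\ge\omega^{1+\epsilon}$ and $\omega$ arbitrarily large. This answers, for the class of $P_5$-free graphs, a question of Nguyen and Oum.
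\end{abstract}

\section{Introduction}
We consider only finite simple graphs. As usual, $P_\ell$, $C_\ell$ and $K_\ell$ are the path, the cycle and the complete graph with $\ell$ vertices. We write $G\cup H$ for the disjoint union of $G$ and $H$, $G+H$ for their join, $kG$ for the disjoint union of $k$ copies of $G$, and $\overline G$ for the complement of $G$. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and it is \emph{($H_1,\ldots,H_k$)-free} if it contains none of $H_1,\ldots,H_k$. An \emph{odd hole} is an induced $C_\ell$ with $\ell\ge5$ odd, and an \emph{odd antihole} is an induced $\overline{C_\ell}$ with $\ell\ge 5$ odd.

Let $\chi(G)$ and $\omega(G)$ be the chromatic number and the clique number of $G$. A graph is \emph{perfect} when these two numbers agree on all its induced subgraphs. By the Strong Perfect Graph Theorem (SPGT) \cite{SPGT}, the perfect graphs are those with no odd hole and no odd antihole. A function $f$ is a \emph{$\chi$-binding function} for a class if $\chi(G)\le f(\omega(G))$ for all graphs $G$ in the class, and a class with such a function is \emph{$\chi$-bounded}.

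Gy\'arf\'as \cite{Gyarfas} proved that $P_t$-free graphs are $\chi$-bounded, and Nguyen \cite{Nguyen} recently found a polynomial $\chi$-binding function for $t=5$. A linear one does not exist, and much work has gone into finding the graphs $H$ for which the ($P_5$,\,$H$)-free graphs have one; see the survey \cite{CKsurvey}. Huang and Karthick \cite{HK} obtained the bound $\lceil\frac32\omega\rceil$ when $H$ is the paraglider $\overline{P_2\cup P_3}$. Linear bounds are also known when $H$ is $K_1+P_4$ \cite{CKMM}, $K_1+C_4$ \cite{CKwheel}, the kite \cite{BG}, $K_1+(K_1\cup K_3)$ \cite{DXX}, $K_2+(K_1\cup K_2)$ \cite{Xu}, or $K_5$ minus an edge \cite{CKK5}. Nguyen and Oum \cite{NO} proved a linear bound for ($P_t$,\,$\overline{mK_2}$)-free graphs, for all $t$ and $m$.

Two obstructions are known. Fouquet et al.\ \cite{Fouquet} showed that there is no linear bound if $\overline H$ contains $P_5$. Brause, Gei\ss er and Schiermeyer \cite{BGS}, building on \cite{BRSV}, showed that there is none if $\overline H$ has a cycle. So $\overline H$ has to be a $P_5$-free forest. Nguyen and Oum \cite[Section~5]{NO} raised the question of whether excluding the complement of a $P_5$-free forest from a hereditary $\chi$-bounded class always leaves a class with a linear $\chi$-binding function. To our knowledge this was open for $P_5$-free graphs already when $\overline H$ is $2P_4$, or a double star with many leaves at both centers.

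In this paper, we show that these are the only obstructions: \emph{the class of ($P_5$,\,$H$)-free graphs has a linear $\chi$-binding function if and only if $\overline H$ is a $P_5$-free forest} (Theorem~\ref{thm:main}). Our constants come from Ramsey's theorem, so they do not improve those known for the particular graphs listed above.

We start from the method of \cite{HK}, where comparable vertices are discarded, the SPGT supplies a $C_5$, and the rest of the graph is analyzed through its attachments to that $C_5$. We use an approximate form of comparability, in which $N(u)\sm N(v)$ is allowed to be non-empty as long as its clique number is bounded. In Section~3 we show that, when $\overline H$ is a double star, every odd antihole has an approximately comparable pair, and that all such pairs can be removed at the cost of one constant factor in the number of colors. In Section~4 we pass from one double star to a forest of them.

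\section{Notations and Preliminaries}
We write $u\sim v$ if $u$ and $v$ are adjacent, and $u\nsim v$ otherwise; in particular $v\nsim v$. The set of neighbors of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $\chi(X)$, $\omega(X)$ stand for $\chi(G[X])$, $\omega(G[X])$. Components are identified with their vertex sets, and an \emph{anticomponent} is a component of the complement. A set $X$ is \emph{complete} (\emph{anticomplete}) to a set $Y$ if $x\sim y$ ($x\nsim y$) for all $x\in X$ and $y\in Y$. A vertex outside $X$ is \emph{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. Two sets are \emph{nested} if one includes the other, and \emph{incomparable} otherwise.

Fix an integer $s\ge1$. Let $D_s$ be the graph obtained from $P_4$ by replacing each of its two middle vertices with a clique of size $s$. We write a copy of $D_s$ as $u$-$A$-$B$-$v$, where $A$ and $B$ are these cliques. The complement of $D_s$ is the double star with $s$ leaves at each center. Let $D_s^k$ be the join of $k$ copies of $D_s$.

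In $P_5$ and in $D_s$, no two vertices have the same neighborhood. Hence a list of vertices with the adjacencies and non-adjacencies of one of these graphs has no repetition, and we need not check distinctness when we exhibit one. We use the following two observations repeatedly.
\begin{enumerate}[(O1)]\itemsep=1pt
\item In a $P_5$-free graph, no vertex is mixed on each of two disjoint connected sets that are anticomplete to each other.
\item In a $D_s$-free graph, let $u\nsim v$, and let $A\subseteq N(u)\sm N(v)$ and $B\subseteq N(v)\sm N(u)$ be cliques with $|A|\ge s$. Then fewer than $s$ vertices of $B$ are complete to $A$. Applying this to $s$ vertices of $A$, we see that some vertex of $A$ has at least $(|B|-s)/s$ non-neighbors in $B$.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
There is an integer $\rho\ge s$, depending only on $s$, with the following property. Given at most $3s+8$ vertices of a graph and at most $3s+8$ cliques of size at least $\rho$, one can choose a subset of size $s$ in each clique so that each chosen subset is disjoint from, and is complete or anticomplete to, every other chosen subset and every given vertex.
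\end{lemma}
\begin{proof}
Pass to large disjoint subsets avoiding the given vertices. In each of them, keep a largest set of vertices with the same neighbors among the given vertices. Then apply the bipartite Ramsey theorem to each pair of sets in turn. There are boundedly many steps, so the final sets have size at least $s$ if $\rho$ is large enough.
\end{proof}

We call the chosen subsets \emph{blocks}. Where a block appears in the role of a vertex, it stands for any one of its vertices. By (O2), if $u\nsim v$, and $A\subseteq N(u)\sm N(v)$ and $B\subseteq N(v)\sm N(u)$ are blocks in a $D_s$-free graph, then $A\nsim B$.

Let $h:=2\rho+2s$. Choose $r\ge s+s2^h(\rho+s)$ so large that any two disjoint sets of $r-s$ vertices of a graph have subsets of size $h$ that are complete or anticomplete to each other. Let
\[
r_1:=(s+5)r,\quad r_2:=sr_1+s,\quad g:=r_2+s,\quad r_3:=4g+8g2^g,\quad r_4:=r_3+3s.
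\]
For vertices $u,v$ of a graph $G$, let
\[
\nu(u,v):=\omega(N(u)\sm N(v)),
\]
always computed in $G$. Distinct non-adjacent vertices $u,v$ are comparable in the sense of \cite{HK} when $\nu(u,v)$ or $\nu(v,u)$ is zero. We call them \emph{almost comparable} when $\nu(u,v)<r$ or $\nu(v,u)<r$. We write $u\to v$ if $u\nsim v$, $\nu(u,v)<r_2$ and $\nu(v,u)\ge r_3$.

A \emph{heavy spider} in $G$ consists of a stable set $\{z_0,\ldots,z_{s+3}\}$ and a clique $\{y_0,\ldots,y_{s+3}\}$ such that:
\begin{itemize}\itemsep=1pt
\item $y_i\sim z_j$ if and only if $i\ne j$.
\item $\nu(y_i,z_i)<r$ for all $i$.
\item $\nu(z_i,z_j)\ge r_1$ and $\nu(z_j,z_i)\ge r$ for all $i<j$.
\end{itemize}

Besides the SPGT, our upper bound relies on the following two results.

\begin{theorem}[\cite{Gyarfas}]\label{thm:Gy}
Every non-empty $P_5$-free graph $G$ satisfies $\chi(G)\le 4^{\omega(G)-1}$.\hfill$\Box$
\end{theorem}

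\begin{theorem}[\cite{CSS}]\label{thm:CSS}
For all graphs $H_1,H_2,J_1,J_2$ there is an integer $p$ such that the vertex set of every ($H_1\cup H_2$,\,$J_1+J_2$)-free graph can be partitioned into at most $p$ sets, each of which is a single vertex or induces an $F$-free graph for some $F\in\{H_1,H_2,J_1,J_2\}$.\hfill$\Box$
\end{theorem}

\section{Structure of ($P_5$,\,$D_s$)-free graphs}
The aim of this section is to show that a ($P_5$,\,$D_s$)-free graph can be folded, with bounded error, onto a perfect induced subgraph.

\begin{theorem}\label{thm:structure}
Let $G$ be a ($P_5$,\,$D_s$)-free graph. Then there are a set $T\subseteq V(G)$ and a map $\pi:V(G)\to T$ such that:
\begin{itemize}\itemsep=0pt
\item $G[T]$ is perfect.
\item $\omega(\pi^{-1}(S))<2r_4(s+5)$ for every stable set $S\subseteq T$.
\end{itemize}
\end{theorem}
\begin{proof}
We use three facts about $G$ that are proved below. The relation $\to$ has no directed cycle (Theorem~\ref{thm:acyclic}), every odd antihole has an almost comparable pair (Theorem~\ref{thm:antihole}), and there is no heavy spider (Theorem~\ref{thm:spider}).

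Let $U_1:=V(G)$. As long as $U_i\ne\es$, choose $t_i\in U_i$ such that no $y\in U_i$ satisfies $t_i\to y$. This is possible by Theorem~\ref{thm:acyclic}. Call a component of $G[U_i\sm N[t_i]]$ \emph{light} if $\nu(y,t_i)<r_4$ for all its vertices $y$. Set $\pi(y):=t_i$ for $y=t_i$, for all $y$ in light components, and for all $y\in U_i\sm N[t_i]$ with $\nu(y,t_i)<r$. Delete these vertices from $U_i$ to obtain $U_{i+1}$. Let $T$ be the set of all the vertices $t_i$. Every vertex $y$ satisfies $y\nsim\pi(y)$ and $\nu(y,\pi(y))<r_4$.

\begin{claim}\label{cl:survive}
If $i<j$ and $t_i\nsim t_j$, then $\nu(t_j,t_i)\ge r$ and $\nu(t_i,t_j)\ge r_1$.
\end{claim}
\begin{proof2}
Write $z:=t_i$. Since $t_j$ was not deleted at step $i$, we have $\nu(t_j,z)\ge r$, and the component of $G[U_i\sm N[z]]$ containing $t_j$ is not light. So this component has an induced path $u_0$-$\cdots$-$u_m$ with $u_0=t_j$ and $\nu(u_m,z)\ge r_3+3s$, and $m\le3$ as $G$ is $P_5$-free. Let $\ell$ be the least index with $\nu(u_\ell,z)\ge r_3+\ell s$. Since $z\to u_\ell$ does not hold, there is a clique $B\subseteq N(z)\sm N(u_\ell)$ of size $r_2$. If $\ell=0$ we are done, so let $\ell\ge1$.

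By the minimality of $\ell$, a clique of size $r_3+\ell s$ in $N(u_\ell)\sm N(z)$ has at least $s$ vertices that are not adjacent to $u_{\ell-1}$. By (O2), one of them has at least $r_1$ non-neighbors in $B$. We discard the part of the path after $u_\ell$, and call this vertex $u_{\ell+1}$. Let $b\in B$ with $b\nsim u_{\ell+1}$. If $b$ has a neighbor $u_p$ with $p<\ell$, then for the largest such $p$, \pp{z}{b}{u_p}{u_{p+1}}{u_{p+2}} is a $P_5$. So $b\nsim u_0$, and therefore $\nu(z,u_0)\ge r_1$.
\end{proof2}

By Claim~\ref{cl:survive}, no two vertices of $T$ are almost comparable in $G$. So $G[T]$ has no odd antihole by Theorem~\ref{thm:antihole}; in particular it has no $C_5$. Longer odd holes contain $P_5$. Thus $G[T]$ is perfect by the SPGT.

Now let $S\subseteq T$ be stable, and suppose that $Y\subseteq\pi^{-1}(S)$ is a clique of size $2r_4(s+5)$. For each $y\in Y$, fewer than $r_4$ vertices $y'\in Y\sm\{y\}$ satisfy $y'\nsim\pi(y)$. The graph on $Y$ formed by these pairs $yy'$ is therefore $(2r_4-2)$-degenerate, and has a stable set of size $s+5$. That is, there are $y_0,\ldots,y_{s+4}\in Y$ such that, with $z_i:=\pi(y_i)$, we have $y_i\sim z_j$ exactly when $i\ne j$. The $z_i$ are distinct, and we number them in the order in which they were chosen.

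Let $i\le s+3$. As $y_i\sim z_{s+4}$ and $S$ is stable, $y_i\ne z_i$. At the step where $z_i$ was chosen, $y_i$ and $z_{s+4}$ were in the same component, and this component was not light since $z_{s+4}$ was not deleted. Hence $\nu(y_i,z_i)<r$. By Claim~\ref{cl:survive}, the vertices $y_i,z_i$ with $i\le s+3$ form a heavy spider, contrary to Theorem~\ref{thm:spider}.
\end{proof}

Along a directed path of $\to$, each step may lose a small part of the neighborhood. The next proof shows that these losses do not accumulate.

\begin{theorem}\label{thm:acyclic}
In a ($P_5$,\,$D_s$)-free graph, the relation $\to$ has no directed cycle.
\end{theorem}
\begin{proof}
Let $z_1\to z_2\to\cdots\to z_n$ be a directed path. We show by induction on $b-a$ that, for $1\le a<b\le n$,
\[
\nu(z_a,z_b)<g\ \text{ if } z_a\nsim z_b,\qquad\text{and}\qquad \nu(z_a,z_b)<4g\ \text{ if } z_a\sim z_b.
\]
This gives $\nu(z_1,z_n)<r_3$, which excludes $z_n\to z_1$. The case $b-a=1$ holds since $r_2<g$. Let $b-a\ge2$.

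First suppose that $z_a\nsim z_b$ and that $X\subseteq N(z_a)\sm N(z_b)$ is a clique of size $g$. Take a clique of size $r_3$ in $N(z_{a+1})\sm N(z_a)$. By induction, fewer than $4g$ of its vertices are non-adjacent to $z_b$. So it includes a set $Q\subseteq N(z_b)$ of $8g$ vertices that all have the same neighbors in $X$. By (O2), more than $r_2$ vertices $x\in X$ are anticomplete to $Q$. For each of them, let $t(x)$ be the largest $t\in\{a,\ldots,b-1\}$ with $x\sim z_t$. Since $\nu(z_t,z_{t+1})<r_2$, each value is taken fewer than $r_2$ times. So there are two such vertices $x',x$ with $t(x')<t(x)=:t$, and then $t\ge a+1$. Since $Q\subseteq N(z_{a+1})$, by induction each of $z_t,z_{t+1}$ has fewer than $4g$ non-neighbors in $Q$. So some $q\in Q$ is adjacent to both, and \pp{x'}{x}{z_t}{q}{z_{t+1}} is a $P_5$, a contradiction.

Next suppose that $z_a\sim z_b$ and that $X\subseteq N(z_a)\sm N(z_b)$ is a clique of size $4g$. Let $u_0,\ldots,u_m$ be a shortest subsequence of $z_a,\ldots,z_b$ with $u_0=z_a$ and $u_m=z_b$ in which consecutive terms are non-adjacent. Then $m\ge2$, and non-consecutive terms are adjacent. By induction, $\nu(u_t,u_{t+1})<g$ for all $t$. For $x\in X$, let $t(x)\le m-1$ be the largest $t$ with $x\sim u_t$. Each value is taken fewer than $g$ times, so at least five values occur. Hence there are $x',x\in X$ with $t(x')<t(x)=:t\le m-3$. But then \pp{x'}{x}{u_t}{u_{t+3}}{u_{t+1}} is a $P_5$.
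\end{proof}

\begin{theorem}\label{thm:antihole}
Let $G$ be a ($P_5$,\,$D_s$)-free graph. Then every odd antihole of $G$ has two vertices that are almost comparable in $G$.
\end{theorem}
\begin{proof}
Suppose not. Let $v_0,\ldots,v_{n-1}$ be the vertices of an odd antihole, with indices modulo $n$, such that $v_i\nsim v_{i+1}$, $\nu(v_i,v_{i+1})\ge r$ and $\nu(v_{i+1},v_i)\ge r$ for all $i$.

\begin{claim}\label{cl:local}
Let $(a,b,c)=(v_i,v_{i+1},v_{i+2})$. There are no two cliques $M,X$ of size at least $\rho$, anticomplete to each other, such that $M$ is complete to $a$ and anticomplete to $\{b,c\}$, and $X$ is complete to $\{b,c\}$.
\end{claim}
\begin{proof2}
Suppose that there are, and let $z:=v_{i-1}$, so that $b$-$z$-$c$-$a$ is a $P_4$. Take cliques $P\subseteq N(b)\sm N(a)$ and $Q\subseteq N(a)\sm N(z)$ of size $r$. By Lemma~\ref{lem:blocks}, applied with the vertices $z,a,b,c$, we may replace $M,X,P,Q$ with blocks. We deduce the following in turn.
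\begin{itemize}\itemsep=0pt
\item $M\sim z$, for otherwise \pp{M}{a}{c}{z}{b} is a $P_5$.
\item $P\nsim M$, for otherwise $a$-$M$-$P$-$b$ is a $D_s$.
\item $P\nsim c$, for otherwise \pp{M}{a}{c}{P}{b} is a $P_5$.
\item $P\sim z$, for otherwise \pp{P}{b}{z}{c}{a} is a $P_5$.
\item $P\nsim Q$, for otherwise $z$-$P$-$Q$-$a$ is a $D_s$.
\item $Q\sim M$ and $Q\sim c$, for otherwise \pp{P}{z}{M}{a}{Q} or \pp{P}{z}{c}{a}{Q} is a $P_5$.
\item $X\sim a$, for otherwise \pp{M}{a}{c}{X}{b} is a $P_5$.
\item $X\sim P$, for otherwise \pp{M}{a}{X}{b}{P} is a $P_5$.
\item $X\nsim Q$, for otherwise $P$-$X$-$Q$-$M$ is a $D_s$.
\end{itemize}
Now \pp{M}{Q}{c}{X}{P} is a $P_5$, a contradiction.
\end{proof2}

Let $S_i$ be the set of vertices adjacent to $v_{i-1}$ and $v_{i+1}$ but not to $v_i$.

\begin{claim}\label{cl:sharp}
For each $i$, we have $\omega(S_i)\ge r-s$ or $\omega(S_{i+1})\ge r-s$.
\end{claim}
\begin{proof2}
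Take cliques $P\subseteq N(v_{i+1})\sm N(v_i)$ and $Q\subseteq N(v_i)\sm N(v_{i+1})$ of size $r$. If the claim fails, then $P\sm N(v_{i-1})$ and $Q\sm N(v_{i+2})$ both have at least $s$ vertices. By (O2), there are non-adjacent $p\in P\sm N(v_{i-1})$ and $q\in Q\sm N(v_{i+2})$. Then \pp{v_i}{q}{v_{i-1}}{v_{i+1}}{p} or \pp{q}{v_i}{v_{i+2}}{v_{i-1}}{v_{i+1}} is a $P_5$, according as $q\sim v_{i-1}$ or not.
\end{proof2}

Since $n$ is odd, Claim~\ref{cl:sharp} gives two consecutive indices $i$ with $\omega(S_i)\ge r-s$, say $0$ and $1$. By (O2) and the choice of $r$, there are cliques $X_0\subseteq S_0$ and $X_1\subseteq S_1$ of size $h$ that are anticomplete to each other. The indices of these two sets are taken modulo $2$.

Every $v_j$ is complete to $X_0$ or to $X_1$. For $j\in\{-1,0,1,2\}$ this holds by definition. For any other $j$, non-neighbors $x_0\in X_0$ and $x_1\in X_1$ of $v_j$ would give the $P_5$ \pp{x_0}{v_1}{v_j}{v_0}{x_1}.

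\begin{claim}\label{cl:walk}
For each integer $j\ge1$, there is a clique $Q\subseteq N(v_{j-1})\sm N(v_j)$ of size $\rho+s$ such that:
\begin{enumerate}[(i)]\itemsep=0pt
\item all but at most $s-1$ vertices of $X_{j+1}$ are adjacent to $v_j$ and anticomplete to $Q$;
\item at least $s$ vertices of $X_j$ are complete to $Q$.
\end{enumerate}
\end{claim}
\begin{proof2}
For $j=1$, take any $\rho+s$ vertices of $X_1$. Given $Q$ for $j$, we find a clique $Q'$ for $j+1$. Write $(a,b,c):=(v_{j-1},v_j,v_{j+1})$, $X:=X_{j+1}$ and $X':=X_j=X_{j+2}$.

Suppose first that $X$ includes a set $Q'$ of $\rho+s$ vertices adjacent to $b$ and not to $c$. Then $c$ is not complete to $X$, so it is complete to $X'$. As $X'$ is anticomplete to $Q'$ and $X\sm Q'$ is complete to $Q'$, the set $Q'$ is as required.

So we may assume that there is no such set. Let $X^*$ be the set of vertices of $X$ that are complete to $\{b,c\}$ and anticomplete to $Q$. By (i), $|X^*|\ge h-s-(\rho+s)=\rho$. By Claim~\ref{cl:local}, $|Q\sm N(c)|<\rho$, so at least $s$ vertices of $Q$ lie in $N(c)\sm N(b)$. Take a clique $P\subseteq N(b)\sm N(c)$ of size $r$. By (O2), some $q\in Q\cap N(c)$ has at least $2^h(\rho+s)$ non-neighbors in $P$. Let $Q'$ consist of $\rho+s$ of them that have the same neighbors in $X'$. For $x\in X^*$ and $p\in Q'$ we have $x\sim p$, for otherwise \pp{q}{c}{x}{b}{p} is a $P_5$. This gives (ii) for $Q'$.

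Fix $x\in X^*$ and $p\in Q'$. Call a vertex \emph{suitable} if it is adjacent to $c$ and anticomplete to $Q'\cup\{x\}$. We show that if $u$ is suitable, then so are all but at most $s-1$ vertices of $N(u)\cap X'$. Indeed, $N(u)\cap X'\subseteq N(u)\sm N(x)$ and $Q'\subseteq N(x)\sm N(u)$. So by (O2), at most $s-1$ vertices of $N(u)\cap X'$ are complete to $Q'$. Any other $x'\in N(u)\cap X'$ is anticomplete to $Q'$, and $x'\sim c$ since \pp{x'}{u}{c}{x}{p} is not a $P_5$.

Now $q$ is suitable, and it has at least $s$ neighbors in $X'$ by (ii) for $Q$. So some $u\in X'$ is suitable. As $N(u)\cap X'=X'\sm\{u\}$, all but at most $s-1$ vertices of $X'$ are suitable. This gives (i) for $Q'$.
\end{proof2}

Apply Claim~\ref{cl:walk}(i) with $j=n$. Since $n$ is odd, some vertex of $X_{n+1}=X_0$ is adjacent to $v_n=v_0$. This contradicts $X_0\subseteq S_0$.
\end{proof}

\begin{theorem}\label{thm:spider}
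A ($P_5$,\,$D_s$)-free graph has no heavy spider.
\end{theorem}
\begin{proof}
Suppose that there is one, with the notation of Section~2. For $i\in\{0,1,2\}$ and $i<j\le s+3$, take a clique of size $r_1$ in $N(z_i)\sm N(z_j)$, and remove from it the vertices of $N(y_\ell)\sm N(z_\ell)$ for every $\ell$. Fewer than $(s+4)r$ vertices are removed, so the remaining clique $A_{ij}$ has size at least $r$. For $j\in\{1,2\}$, take a clique $B_j\subseteq N(z_j)\sm N(z_0)$ of size $r$. By Lemma~\ref{lem:blocks}, applied with the vertices of the spider, we may replace these $3s+8$ cliques with blocks. By construction,
\begin{equation}\label{eq:A}
A_{ij}\nsim z_\ell\quad\text{implies}\quad A_{ij}\nsim y_\ell.
\end{equation}

Let $j\in\{1,2\}$. We have $A_{0j}\nsim B_j$ by (O2), and $A_{0j}\nsim y_j$ by (\ref{eq:A}). So $B_j\nsim y_j$, for otherwise \pp{A_{0j}}{z_0}{y_j}{B_j}{z_j} is a $P_5$. Let $\ell\notin\{0,j\}$. Since \pp{z_j}{B_j}{z_\ell}{y_j}{z_0} is not a $P_5$, we have $B_j\nsim z_\ell$. Since \pp{B_j}{z_j}{y_\ell}{y_j}{z_\ell} is not a $P_5$, we have $B_j\sim y_\ell$. In particular $B_1\nsim z_2$ and $B_2\nsim z_1$, so $B_1\nsim B_2$ by (O2).

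If two blocks $A,A'$ are adjacent to $z_i$, then their sets of neighbors in $\{z_0,\ldots,z_{s+3}\}$ are nested. For otherwise there are $z,z'$ in this set such that $z$-$A$-$A'$-$z'$ is a $D_s$ or \pp{z}{A}{z_i}{A'}{z'} is a $P_5$. For $i\in\{1,2\}$, let $A_i$ be a block $A_{ij}$ with the fewest neighbors in $\{z_0,\ldots,z_{s+3}\}$. Then $A_i\sim z_i$, and for every $j>i$ we have $A_i\nsim z_j$, and hence $A_i\nsim y_j$ by (\ref{eq:A}).

If $A_2\nsim z_1$, then $A_1\nsim A_2$ by (O2), and \pp{A_1}{z_1}{y_3}{z_2}{A_2} is a $P_5$. So $A_2\sim z_1$. Since \pp{B_1}{z_1}{A_2}{z_2}{B_2} is not a $P_5$, we have $A_2\sim B_j$ for some $j\in\{1,2\}$. But then $A_2$-$B_j$-$\{y_4,\ldots,y_{s+3}\}$-$z_3$ is a $D_s$, a contradiction.
\end{proof}

\section{Coloring ($P_5$,\,$H$)-free graphs}
The structure theorem settles the case of a single double star.

\begin{lemma}\label{lem:one}
There is an integer $c$, depending only on $s$, such that every ($P_5$,\,$D_s$)-free graph $G$ satisfies $\chi(G)\le c\,\omega(G)$.
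\end{lemma}
\begin{proof}
Take $T$ and $\pi$ from Theorem~\ref{thm:structure}, and partition $T$ into at most $\omega(G)$ stable sets $S$. By Theorem~\ref{thm:Gy}, each $\pi^{-1}(S)$ can be colored with $c:=4^{2r_4(s+5)}$ colors. Use disjoint sets of colors for different $S$.
\end{proof}

To treat $D_s^k$, we study graphs that are $D_s$-free only locally. A \emph{frame} is a triple $(G,X,W)$ such that:
\begin{itemize}\itemsep=1pt
\item $G$ is a $P_5$-free graph whose vertex set is partitioned into $X$ and $W$.
\item $W$ is stable, and every vertex of $X$ has a neighbor in $W$.
\item $G[N(w)]$ is $D_s$-free for every $w\in W$.
\end{itemize}
The \emph{type} of $x\in X$ is the non-empty set $\tau(x):=N(x)\cap W$. For $z\in X$, let
\[
L(z):=\{x\in X\mid x\nsim z\text{ and }\tau(x)\subsetneq\tau(z)\}.
\]
Let $U$ be the type of a vertex of $L(z)$. We say that $U$ is \emph{bad for $z$} if $L(z)$ has $s+1$ vertices whose types are incomparable with each other and with $U$. Otherwise $U$ is \emph{good for $z$}.

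\begin{lemma}\label{lem:frame}
In a frame $(G,X,W)$, the following hold for all $u,x,y,z,z'\in X$.
\begin{enumerate}[(R1)]\itemsep=1pt
\item If $x\nsim y$, then $\tau(x)$ and $\tau(y)$ are nested or disjoint.
\item If $x\nsim y$, $\tau(x)\cap\tau(y)\ne\es$, and $\tau(u)$ is disjoint from $\tau(x)\cup\tau(y)$, then $u$ is adjacent to both or neither of $x,y$.
\item Let $x,y\in L(z)$ have different types. Then $x\sim y$ if and only if their types are incomparable, and in that case $\tau(x)\cup\tau(y)=\tau(z)$.
\item The types that are good for $z$ can be partitioned into at most $s+1$ chains under inclusion.
\item If $\{z,z',x\}$ is stable and $\tau(z)\supsetneq\tau(z')\supsetneq\tau(x)$, then $\tau(x)$ is good for $z$ or for $z'$.
\item Let $Y$ be a set of vertices of one type $U\subsetneq\tau(z)$, and let $M$ be a component of $G[Y\sm N(z)]$. Then:\\
(a) No vertex of $Y\sm M$ is mixed on $M$.\\
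(b) If $U\subsetneq\tau(z')$ and $z'$ is mixed on $M$, then $z'\sim z$ and $\tau(z)\subseteq\tau(z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take the properties in order.

\medskip\noindent Proof of (R1). Otherwise, there are $w\in\tau(x)\sm\tau(y)$, $w'\in\tau(x)\cap\tau(y)$ and $w''\in\tau(y)\sm\tau(x)$, and \pp{w}{x}{w'}{y}{w''} is a $P_5$.\hfill$\diamond$

\medskip\noindent Proof of (R2). Let $w\in\tau(u)$ and $w'\in\tau(x)\cap\tau(y)$. If, say, $u\sim x$ and $u\nsim y$, then \pp{w}{u}{x}{w'}{y} is a $P_5$.\hfill$\diamond$

\medskip\noindent Proof of (R3). Let $x\nsim y$. If the types are disjoint, then \pp{x}{w}{z}{w'}{y} is a $P_5$ for $w\in\tau(x)$ and $w'\in\tau(y)$. So they are nested by (R1). Now let $x\sim y$, and by symmetry let $w'\in\tau(x)\sm\tau(y)$. A vertex $w\in\tau(z)\sm(\tau(x)\cup\tau(y))$ would give the $P_5$ \pp{w}{z}{w'}{x}{y}. So $\tau(x)$ and $\tau(y)$ are proper subsets of $\tau(z)$ with union $\tau(z)$, and hence are incomparable.\hfill$\diamond$

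\medskip\noindent Proof of (R4). By definition, no $s+2$ types that are good for $z$ are pairwise incomparable. Apply Dilworth's theorem.\hfill$\diamond$

\medskip\noindent Proof of (R5). Suppose that $\tau(x)$ is bad for both, and let $P\subseteq L(z)$ and $P'\subseteq L(z')$ be sets of $s+1$ vertices that show this. They are cliques by (R3). Let $w\in\tau(z)\sm\tau(z')$, $p\in P$ and $p'\in P'$.

By (R3), $\tau(p)\cup\tau(x)=\tau(z)$, so $w\in\tau(p)$. Also $\tau(z')\not\subseteq\tau(p)$, because $\tau(x)\not\subseteq\tau(p)$. Thus $p,z'\in L(z)$ have incomparable types, and $p\sim z'$. Next, $\tau(p')$ and $\tau(x)$ are incomparable and neither contains $w$. So $p'\notin L(z)$ by (R3), that is, $p'\sim z$. Since \pp{z'}{p}{w}{z}{p'} is not a $P_5$, we get $p\sim p'$.

Let $w_0\in\tau(x)$. It is adjacent to $z$ and $z'$, and by (R3) it has at most one non-neighbor in each of $P$ and $P'$. So $z'$, $z$ and $s$ vertices from each of $P,P'$ form a $D_s$ in $N(w_0)$, a contradiction.\hfill$\diamond$

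\medskip\noindent Proof of (R6). Let $v\in X$ be mixed on $M$. As $M$ is connected, it has an edge $mm'$ with $v\sim m$ and $v\nsim m'$. If $v\sim z$, then every $w\in\tau(z)\sm U$ is adjacent to $v$, for otherwise \pp{w}{z}{v}{m}{m'} is a $P_5$. A vertex of $Y\sm M$ with a neighbor in $M$ is adjacent to $z$ and has type $U$, so (a) follows. For (b), let $v=z'$; it remains to show that $z'\sim z$. If not, then by (R1) there is $w\in(\tau(z)\cap\tau(z'))\sm U$, and \pp{z}{w}{z'}{m}{m'} is a $P_5$.
\end{proof}

\begin{theorem}\label{thm:frame}
Let $(G,X,W)$ be a frame, and let $c$ be as in Lemma~\ref{lem:one}. Then there is a set $Q\subseteq X$ such that $G[Q]$ is $2D_s$-free and $\chi(X)\le 8(2s+1)^2c\,\chi(Q)$.
\end{theorem}
\begin{proof}
We choose some vertices of $X$ as \emph{centers}, and assign every vertex of $X$ to a center. The types are handled one at a time, in order of non-increasing size. Note that a set $M$ of vertices of one type lies in some $N(w)$, so $\chi(M)\le c\,\omega(M)$.

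When the turn of a type $U$ comes, let $Y$ be the set of vertices of type $U$, and let $Z_U$ be the set of centers for which $U$ is good. (All such centers have larger types, so they have already been chosen.) We proceed as follows.
\begin{itemize}\itemsep=1pt
\item Suppose that some set $M$ is a component of $G[Y\sm N(z)]$ for at least $\omega(M)/(4s)$ centers $z\in Z_U$. Partition $M$ into at most $c\,\omega(M)$ stable sets, assign at most $4sc$ of these to each such center, and delete $M$ from $Y$. Repeat this, with the current set $Y$, as long as possible.
\item Let $Y_U$ be the remaining set, and let $K_U$ be a maximum clique of $G[Y_U]$. The vertices of $K_U$ are the centers of type $U$. Each anticomponent $A$ of $G[Y_U]$ satisfies $|K_U\cap A|=\omega(A)$. Partition $A$ into at most $c\,\omega(A)$ stable sets, and assign at most $c$ of these to each center in $K_U\cap A$.
\end{itemize}
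Let $O$ be the set of centers, and let $S(z)$ be the set of vertices assigned to $z\in O$. Say that two vertices of $X$ are \emph{far} if they are non-adjacent and have disjoint types.

\begin{claim}\label{cl:parts}
For $z\in O$, we have $\chi(S(z))\le(2s+1)^2c$. If $z,z'\in O$ are far, then $S(z)$ is anticomplete to $S(z')$.
\end{claim}
\begin{proof2}
The vertices of $S(z)$ of type $\tau(z)$ need at most $c$ colors. The others lie in $L(z)$ and have types that are good for $z$. Within one type, the successive sets $M$ from which $z$ receives vertices are pairwise anticomplete, since each is a component of $G[Y\sm N(z)]$ when it is deleted. So each type needs at most $4sc$ colors. By (R3), all types in a chain can share these colors. By (R4), $\chi(S(z))\le c+4sc(s+1)=(2s+1)^2c$.

Every vertex of $S(z)$ lies in $L(z)$ or in the anticomponent of $G[Y_{\tau(z)}]$ that contains $z$. So by (R2), a vertex that is far from $z$ is far from every vertex of $S(z)$. Hence, if $z$ and $z'$ are far, then each vertex of $S(z)$ is far from $z'$, and so from every vertex of $S(z')$.
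\end{proof2}

Let $G^+$ be obtained from $G$ by making $N(w)$ a clique for each $w\in W$. (We borrow this operation from the work of Lokshtanov, Vatshelle and Villanger \cite{LVV} on stable sets in $P_5$-free graphs.) Two distinct vertices of $X$ are non-adjacent in $G^+$ exactly when they are far.

\begin{claim}\label{cl:plus}
$G^+[X]$ is perfect.
\end{claim}
\begin{proof2}
Suppose that $G^+$ contains a $P_5$. Each edge $xy$ of this path that is not in $G$ has both ends in $N(w)$ for some $w\in W$. Since $N(w)$ is a clique of $G^+$, the vertex $w$ is not on the path and has no other neighbor on it. Replacing each such edge with $x$-$w$-$y$ gives an induced path of $G$ with at least five vertices, a contradiction. So $G^+$ is $P_5$-free.

By the SPGT, it remains to exclude an odd antihole $v_0,\ldots,v_{n-1}$ of $G^+[X]$, where consecutive vertices are non-adjacent. Let $w\in\tau(v_0)$. If $w\sim v_i$, then $w$ is adjacent to neither of $v_{i-1},v_{i+1}$. So $w\sim v_{i+2}$, since \pp{w}{v_i}{v_{i+2}}{v_{i-1}}{v_{i+1}} is not a $P_5$ of $G^+$. As $n$ is odd, $w$ is adjacent to every $v_i$, although $N(w)$ is a clique of $G^+$. This is a contradiction.
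\end{proof2}

Let $Q$ be a maximum clique of $G^+[O]$. By Claim~\ref{cl:plus}, $O$ can be partitioned into $|Q|$ sets of pairwise far centers. So $\chi(X)\le(2s+1)^2c\,|Q|$ by Claim~\ref{cl:parts}.

No two vertices of $Q$ are far. So by (R1), any two vertices of $Q$ that are non-adjacent in $G$ have nested types. If $G[Q]$ contains $2D_s$, choose a vertex $x$ of this subgraph with $|\tau(x)|$ minimum. Then the copy of $D_s$ that avoids $x$ lies in $N(w)$ for any $w\in\tau(x)$, which is impossible. So $G[Q]$ is $2D_s$-free. It remains to show that $|Q|\le8\chi(Q)$.

Fix a coloring of $G[Q]$ with $\chi(Q)$ colors. Centers of the same type are adjacent, so the types in each color class form a strictly increasing chain. Call $x\in Q$ \emph{deep} if its color class has at least three vertices of larger type and at least one of smaller type. At most $4\chi(Q)$ vertices of $Q$ are not deep. Hence the next claim finishes the proof.

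\begin{claim}\label{cl:deep}
For each type $U$, at most half of the vertices of $K_U\cap Q$ are deep.
\end{claim}
\begin{proof2}
Let $x\in K_U\cap Q$ be deep. By (R5), its color class has two vertices $z_x,z'_x\in Z_U$. They are non-adjacent and have different types. Let $M_x$ be the component of $G[Y_U\sm N(z_x)]$ that contains $x$. By (R6:b), applied in both directions, $M_x$ is also a component of $G[Y_U\sm N(z'_x)]$. Let $\cal M$ be the family of the distinct sets $M_x$. We prove three facts about it.

\smallskip
(i) \emph{Each $M\in\cal M$ satisfies $K_U\cap M\subseteq Q$.} Let $M=M_x$, and let $x'$ be a vertex of smaller type in the color class of $x$. Since $M\cup\{x'\}\subseteq L(z_x)$, (R3) shows that $x'$ is anticomplete to $M$. By (R2), a vertex whose type is disjoint from $U$ is complete or anticomplete to $M\cup\{x'\}$. So all vertices of $M$ are far from the same vertices. As $x\in Q$ and $Q$ is a maximal clique of $G^+[O]$, (i) follows.

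\smallskip
(ii) \emph{Each $M\in\cal M$ equals $M_x$ for fewer than $|K_U\cap M|/(4s)$ vertices $x$.} These vertices $x$ have different colors, so they give different centers $z_x\in Z_U$. Since $M$ was not deleted, there are fewer than $\omega(M)/(4s)$ of them. By (R6:a), the non-empty part $K_U\cap M$ of the maximum clique $K_U$ can be exchanged for any clique of $M$. So $\omega(M)=|K_U\cap M|$, and (ii) follows.

\smallskip
(iii) \emph{Each vertex lies in fewer than $2s$ members of $\cal M$.} If $M_x$ and $M_y$ meet and are incomparable, then $z_y$ is mixed on $M_x$, and $z_x,z'_x$ are mixed on $M_y$. Then $\tau(z_x)=\tau(z_y)=\tau(z'_x)$ by (R6:b), a contradiction. So the members containing a given vertex form a chain. Suppose that $M^1\subsetneq\cdots\subsetneq M^{2s}$ are in $\cal M$, where $M^i$ is a component of $G[Y_U\sm N(z^i)]$ and $z^i\in Z_U$. For $i<j$, the vertex $z^i$ is mixed on $M^j$, so $z^i\sim z^j$ by (R6:b). For $j\ge2$, since $M^j$ is connected, (R6:a) gives a vertex $y^j\in M^j\sm M^{j-1}$ that is complete to $M^{j-1}$. These vertices form a clique. For $i<j$ we have $y^j\sim z^i$, since $y^j$ lies outside $M^i$ and has a neighbor in it. Now for $m\in M^1$ and $w\in U$, the subgraph $z^{2s}$-$\{z^1,\ldots,z^s\}$-$\{y^{s+1},\ldots,y^{2s}\}$-$m$ is a $D_s$ in $N(w)$, a contradiction.

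\smallskip
By (i), (ii) and (iii), the number of deep vertices in $K_U\cap Q$ is at most
$\frac1{4s}\sum_{M\in\cal M}|K_U\cap M|\le\frac12|K_U\cap Q|$.
\end{proof2}

Thus $|Q|\le8\chi(Q)$, as required.
\end{proof}

In the next proof, Theorem~\ref{thm:CSS} handles the subgraphs that exclude a disconnected graph, a role it also plays in \cite{NO}.

\begin{theorem}\label{thm:many}
For all $s,k\ge1$, the class of ($P_5$,\,$D_s^k$)-free graphs has a linear $\chi$-binding function.
\end{theorem}
\begin{proof}
We use induction on $k$. The case $k=1$ is Lemma~\ref{lem:one}. Let $k\ge2$, let $F:=D_s^{k-1}$, and let $G$ be ($P_5$,\,$F+D_s$)-free. The graph $F$ is connected and contains $D_s$. By Theorem~\ref{thm:CSS}, every $2F$-free induced subgraph of $G$ can be partitioned into a bounded number of $F$-free graphs. So by induction there is a constant $d$, depending only on $s$ and $k$, such that
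\begin{equation}\label{eq:2F}
\chi(Q)\le d\,\omega(G)\quad\text{whenever $G[Q]$ is $2F$-free.}
\end{equation}

Let $A_1,\ldots,A_m$ be disjoint, pairwise anticomplete sets that induce copies of $F$, with $m$ maximum. Let $A$ be their union, so $\chi(A)\le|V(F)|$. By (O1), each vertex outside $A$ is mixed on at most one $A_i$. Hence $V(G)\sm A$ is partitioned into the following sets, where $1\le i\le m$:
\begin{eqnarray*}
V_0&:=&\{x\mid x\text{ is anticomplete to }A\}.\\
V_i&:=&\{x\mid x\text{ is mixed on $A_i$ and anticomplete to }A\sm A_i\}.\\
X&:=&\{x\mid x\text{ is complete to some }A_j\}.
\end{eqnarray*}
By the maximality of $m$, each of $G[V_0],\ldots,G[V_m]$ is $2F$-free. For distinct $i,j\ge1$, the sets $V_i$ and $V_j$ are anticomplete. Indeed, if $x\in V_i$ is adjacent to $x'\in V_j$, then $x$ is mixed on both $A_i$ and $A_j\cup\{x'\}$, contrary to (O1). So $\chi(V_0\cup\cdots\cup V_m)\le2d\,\omega(G)$ by (\ref{eq:2F}).

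For $u\in V(F)$, let $u_j$ be the copy of $u$ in $A_j$, and let $W_u:=\{u_1,\ldots,u_m\}$. Let $X_u$ be the set of vertices $x\in X$ that are complete to $A_j$ for every $j$ with $x\sim u_j$. These sets cover $X$: if $x$ is mixed on $A_j$, choose $u$ with $x\nsim u_j$, and if $x$ is mixed on no $A_j$, any $u$ will do. The set $N(u_j)\cap X_u$ is complete to $A_j$, so it induces a $D_s$-free graph. Thus $(G[X_u\cup W_u],X_u,W_u)$ is a frame. By Theorem~\ref{thm:frame} and (\ref{eq:2F}), $\chi(X_u)\le8(2s+1)^2cd\,\omega(G)$. Altogether,
\[
\chi(G)\le|V(F)|+2d\,\omega(G)+8(2s+1)^2cd\,|V(F)|\,\omega(G),
\]
which is linear in $\omega(G)$.
\end{proof}

We can now prove the characterization. Its ``only if'' part is known \cite{BGS,Fouquet} (see also \cite[Proposition~5.1]{NO}), and we recall the argument for completeness.

\begin{theorem}\label{thm:main}
Let $H$ be a graph. The class of ($P_5$,\,$H$)-free graphs has a linear $\chi$-binding function if and only if $\overline H$ is a $P_5$-free forest.
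\end{theorem}
\begin{proof}
Suppose that $\overline H$ is a $P_5$-free forest, and let $s=k=|V(H)|$. Each component of $\overline H$ is a tree of diameter at most three, and so is an induced subgraph of the double star $\overline{D_s}$. Hence $D_s^k$ contains $H$, and Theorem~\ref{thm:many} applies.

Suppose next that $\overline H$ has a cycle, of length $\ell$ say. By a theorem of Erd\H os \cite{Erdos}, there is a $\delta>0$ such that, for arbitrarily large $n$, some graph with $n$ vertices has girth greater than $\ell$ and no stable set of size greater than $n^{1-\delta}$. Its complement $G$ is $H$-free and has no stable set of size three. So $G$ is $P_5$-free and $\chi(G)\ge n/2$, whereas $\omega(G)\le n^{1-\delta}$.

Finally suppose that $\overline H$ contains $P_5$. Let $G_1:=C_5$, and obtain $G_{n+1}$ by substituting a copy of $G_n$ for each vertex of $C_5$. Neither $P_5$ nor $\overline{P_5}$ arises from smaller graphs by substitution, so $G_n$ is ($P_5$,\,$\overline{P_5}$)-free, and hence $H$-free. It has $5^n$ vertices, and its largest cliques and stable sets have size $2^n$. So $\chi(G_n)\ge(5/2)^n$, whereas $\omega(G_n)=2^n$.
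\end{proof}

We end with two consequences. The first shows that growth rates such as $\omega\log\omega$ never occur.

\begin{corollary}
For every graph $H$, either the class of ($P_5$,\,$H$)-free graphs has a linear $\chi$-binding function, or there is an $\epsilon>0$ such that it contains graphs $G$ with $\chi(G)\ge\omega(G)^{1+\epsilon}$ and $\omega(G)$ arbitrarily large.
\end{corollary}
\begin{proof}
Both constructions in the proof of Theorem~\ref{thm:main} have the second property. In the first of them, $\omega(G)$ tends to infinity by Ramsey's theorem.
\end{proof}

\begin{corollary}
If the classes of ($P_5$,\,$H_1$)-free graphs and of ($P_5$,\,$H_2$)-free graphs have linear $\chi$-binding functions, then so does the class of ($P_5$,\,$H_1+H_2$)-free graphs.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $\overline{H_1}$ and $\overline{H_2}$ are $P_5$-free forests. So is $\overline{H_1+H_2}=\overline{H_1}\cup\overline{H_2}$, and Theorem~\ref{thm:main} applies again.
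\end{proof}

\end{document}
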